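\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\e{\varepsilon}
\def\1{\mathbf{1}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}

\title{Does the decay of a centered random walk depend only on the underlying group?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider finitely supported random walks on finitely generated groups. By a theorem of Pittet and Saloff-Coste, the return probabilities of all symmetric walks on a given group decay at the same rate, up to a linear change of time. By a theorem of Alexopoulos, symmetry can be weakened to centering when the group has polynomial growth. We prove that this is false in general. There is an amenable group on which any bias, however small, between a generator of order three and its inverse changes the decay rate of the largest transition probability. The proof rests on Cayley graphs of bounded degree on which such a bias multiplies the spectral gap by an arbitrarily large factor. We also prove that, on every group and for every centered walk, the change of time $n\mapsto Cn\log n$ restores the comparison.

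\vspace{0.2in}\noindent \textbf{Key words}: Random walks on groups; centered measures; return probability; non-self-adjoint operators; spectral gap; diagonal products.
\end{abstract}


\section{Introduction}

\subsection{Framework and hypotheses}

Let $G$ be a finitely generated group with identity $e$. We call a probability measure $\mu$ on $G$ {\em admissible} if its support is finite, contains $e$, and generates $G$ as a semigroup. We write $\mu^n$ for its $n$-th convolution power and we study the nonincreasing sequence
$$M_\mu(n):=\max_{g\in G}\mu^n(g).$$
The measure is {\em symmetric} if it is equal to $\check\mu:g\mapsto\mu(g^{-1})$. In this case $M_\mu(2n)$ is the return probability $\mu^{2n}(e)$. It is {\em centered} if
\begin{equation}\label{eq:centered}
\sum_{g\in G}\mu(g)\chi(g)=0\quad\hbox{for every homomorphism }\chi:G\to\R.
\end{equation}
Symmetric measures are centered, and on $\Z^d$ condition (\ref{eq:centered}) says that the steps have mean zero.

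For two positive nonincreasing sequences, we write $u\preceq v$ if there is an integer $C$ such that $u(Cn)\leq Cv(n)$ for all $n\geq1$. We write $u\simeq v$ if $u\preceq v$ and $v\preceq u$.

\subsection{Definition of the return probability of a group}

\begin{thm}\label{thm:PSC}\cite{PSC}
If $\nu_1$ and $\nu_2$ are symmetric admissible measures on $G$, then $M_{\nu_1}\simeq M_{\nu_2}$.
\end{thm}

We may thus set $\Phi_G:=M_\nu$ for one symmetric admissible $\nu$, and none of our statements will depend on this choice. Kesten's theorem \cite{Kesten} says that $\Phi_G(n)=e^{-o(n)}$ if $G$ is amenable, and that $\Phi_G$ decays exponentially otherwise. Brieussel and Zheng \cite{BZ} have realized every sufficiently regular rate between $e^{-n^{1/3}}$ and $e^{-n}$.

The proof of Theorem \ref{thm:PSC} turns a comparison of Dirichlet forms into a comparison of traces, and this step uses self-adjointness. The problem addressed here is whether symmetry is really needed:
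\begin{equation}\label{eq:question}
\hbox{does one have }M_\mu\simeq\Phi_G\hbox{ for every centered admissible }\mu\,?
\end{equation}
The bound $M_\mu\preceq\Phi_G$ is classical and does not require centering. Hence (\ref{eq:question}) is a question about lower bounds.

\subsection{Earlier results in the centered framework}

The answer to (\ref{eq:question}) is trivially positive on non-amenable groups. It is positive on groups of polynomial growth, where Alexopoulos \cite{Alexopoulos} proved two-sided Gaussian estimates for centered walks.

On general groups, much of the symmetric theory is known to extend. Mathieu \cite{Mathieu} proved the Carne--Varopoulos bound and a two-sided comparison of diagonal Green functions for chains which split into cycles of bounded length. Dungey \cite{Dungey} proved analyticity and Davies--Gaffney estimates for centered densities. Dougall and Sharp \cite{DS} extended Kesten's theorem: on an amenable group, a centered admissible measure satisfies $\mu^n(e)=e^{-o(n)}$.

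These results do not compare the subexponential rate with $\Phi_G$, and to our knowledge (\ref{eq:question}) has remained open for general amenable groups. For non-symmetric walks of long range, lower bounds on $M_\mu$ are pointed out as an open problem in \cite{SZ}, even under polynomial growth.


\section{Statement of the results}

\subsection{Dependence with respect to a centered bias}

Our main result answers (\ref{eq:question}) in the negative. We write $\1_g$ for the Dirac mass at $g$.

\begin{thm}\label{thm:main}
There exist a residually finite amenable group $G$ and a generating family $\mathcal S$ of $15$ elements, one of which, $a$, has order three, with the following property. Let
$$\mu_\beta:=\frac12\1_e+\frac1{60}\sum_{s\in\mathcal S}(\1_s+\1_{s^{-1}})+\frac\beta{60}(\1_a-\1_{a^{-1}}).$$
Then for every $\beta\in[-1,1]\setminus\{0\}$ and every integer $K\geq1$,
$$\liminf_{n\to+\infty}\frac{M_{\mu_\beta}(n)}{\Phi_G(Kn)}=0.$$
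\end{thm}

The measures $\mu_\beta$ are admissible, and they are centered because $a$ is a torsion element. They all have the same Dirichlet form as the lazy simple random walk $\mu_0$, from which they differ by a circulation around triangles. A single group serves for all $\beta\neq0$. Since $\mu^n(e)\leq M_\mu(n)$, the version of (\ref{eq:question}) for return probabilities fails as well.

\subsection{Comparison with symmetric walks}

The next result limits the size of this effect, without any regularity assumption on $\Phi_G$.

\begin{thm}\label{thm:log}
Let $\mu$ be a centered admissible measure on a finitely generated group $G$. Then $M_\mu\preceq\Phi_G$, and there exists $C>0$ such that
$$M_\mu(n)\geq C^{-1}\,\Phi_G\big(\lceil Cn\log n\rceil\big)\quad\hbox{for all }n\geq2.$$
\end{thm}

By Theorem \ref{thm:main}, the factor $\log n$ cannot be replaced by a constant. We do not know whether it is the smallest possible factor.

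\subsection{Dependence of the spectral gap with respect to the bias}

A group acts on functions by $(gf)(x)=f(xg)$. In the group algebra we define
$$W_\beta(g):=2-(1+\beta)g-(1-\beta)g^{-1}.$$
The Hermitian part of $W_\beta(g)$ is $W_0(g)$, and $\langle W_0(g)f,f\rangle=\|gf-f\|^2$. If $L$ acts on the functions on a finite set and preserves those of mean zero, we denote by $\gap L$ the least real part of its eigenvalues on that subspace.

\begin{thm}\label{thm:gap}
For all $\beta\in(0,1]$ and $K\geq1$, there exists a finite group generated by eight elements $a,s_0,\dots,s_6$, with $a$ of order three, such that the operators
\begin{equation}\label{def:L}
L_\beta:=W_\beta(a)+\sum_{i=0}^6W_0(s_i)
\end{equation}
satisfy $\gap L_\beta>K\gap L_0$.
\end{thm}

It is well known that non-reversible perturbations can increase a spectral gap; see \cite{HHS,LNP} for Gaussian diffusions, which are also the first step of our construction. Here the perturbation is as small as one wishes relative to the Dirichlet form, since $|\im\langle L_\beta f,f\rangle|\leq(\beta/\sqrt3)\langle L_0f,f\rangle$, and it takes place on Cayley graphs of bounded degree.

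Theorems \ref{thm:gap}, \ref{thm:main} and \ref{thm:log} are proved in Sections \ref{sec:gap}, \ref{sec:main} and \ref{sec:log} respectively.


\section{Acceleration of the spectral gap on finite groups}\label{sec:gap}

A {\em marked group} is a quotient of the free group $\mathbf F$ on a given finite alphabet. We say that it is {\em $(k,R)$-solvable} if every word of length at most $R$ in the $k$-th derived subgroup $\mathbf F^{(k)}$ is trivial in it. In this section we prove the following strong form of Theorem \ref{thm:gap}.

\begin{thm}\label{thm:finite}
Let $\beta_0\in(0,1]$ and $K\geq1$. There exists a compact neighbourhood $I$ of $\beta_0$ in $(0,1]$ with the following property. For all $R\geq1$ and $\gamma>0$, there is a finite $(3,R)$-solvable group $F$, marked by $a,s_0,\dots,s_6$ with $a$ of order three, such that
$$\min\{\gamma,\gap L_\beta\}>K\gap L_0\quad\hbox{for all }\beta\in I.$$
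\end{thm}

We first obtain the acceleration for a matrix. We then transfer it to a Markov chain, to an alternating group with many generators, and to a group with eight generators.

\subsection{A Markov chain made of triangles}

\begin{lem}\label{lem:matrix}
For all $\delta,\e>0$, there exist a real symmetric positive definite matrix $S$ and a real antisymmetric matrix $A$ such that the only eigenvalue of $S+A$ is $1$, the least eigenvalue of $S$ is at most $\e$, and $|\langle Av,v\rangle|\leq\frac\delta2\langle Sv,v\rangle$ for every complex vector $v$.
\end{lem}

\noindent{\bf Proof.} Take $\alpha\in(0,1)$ with $\tan(\pi\alpha/2)\leq\delta/2$. Let $J$ be the nilpotent shift of $\C^m$, and let $S$ and $A$ be the symmetric and antisymmetric parts of the unipotent matrix $(1-J)^\alpha=\sum_k\binom\alpha k(-J)^k$. With $\hat v(\theta)=\sum_jv_je^{ij\theta}$, one has
$$\langle(S+A)v,v\rangle=\frac1{2\pi}\int_0^{2\pi}(1-e^{i\theta})^\alpha|\hat v(\theta)|^2d\theta.$$
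The argument of $(1-e^{i\theta})^\alpha$ is at most $\pi\alpha/2$ in absolute value. This gives the positivity of $S$ and the bound on $A$. For $v=m^{-1/2}(1,\dots,1)$, Jensen's inequality yields
$$\langle Sv,v\rangle\leq\Big(\frac1{2\pi}\int_0^{2\pi}|1-e^{i\theta}|^2|\hat v(\theta)|^2d\theta\Big)^{\alpha/2}=(2/m)^{\alpha/2},$$
which is at most $\e$ for large $m$. \hfill$\Box$

\begin{lem}\label{lem:chain}
For all $\delta\in(0,1]$ and $K>0$, there exist a finite set $X$ and a random triple $(x_0,x_1,x_2)$ in $X^3$ with the following properties. Its law has full support, has uniform marginals, and is invariant under cyclic permutations. Moreover, with $P(x,y):=\P(x_1=y\,|\,x_0=x)$ and
$$Q_\delta:=1-\frac{1+\delta}2P-\frac{1-\delta}2P^*,$$
one has $\min\{1,\gap Q_\delta\}>K\gap Q_0$.
\end{lem}

\noindent{\bf Proof.} Take $m\times m$ matrices $S$ and $A$ as in Lemma \ref{lem:matrix}, the least eigenvalue $\sigma$ of $S$ being at most $1/(4K)$. For small $h\in(0,1)$, let $T:=1-h(S+A/\delta)$. Then $T^tT=1-2hS+O(h^2)$, so that $\|T\|\leq1-h\sigma/2$.

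We claim that there is a nondegenerate Gaussian triple $(\xi_j)_{j\in\Z/3}$ of standard vectors of $\R^m$ such that $\E[\xi_{j+1}\xi_j^t]=T$. Indeed, the prescribed covariance is block circulant. It is thus unitarily equivalent to the direct sum of the matrices $1+\zeta T+\bar\zeta T^t$, where $\zeta^3=1$. These matrices are $3-2hS$ and $h(S\pm i\sqrt3A/\delta)$, which are positive definite.

Let $\mathsf Pf(x):=\E[f(\xi_1)\,|\,\xi_0=x]$. We let it act on the space $L^2_0$ of square integrable functions of mean zero for the Gaussian measure, and we define $\mathsf Q_\delta$ from $\mathsf P$ as in the statement. The space $L^2_0$ is the orthogonal sum of the Hermite spaces of degree $k\geq1$. The $k$-th one is the $k$-th symmetric power of $\C^m$, and $\mathsf P$ acts on it as $(T^t)^{\otimes k}$ by Mehler's formula \cite[Chapter 4]{Janson}. In particular $\mathsf P$ is compact.

In the degrees $k\geq2/\sigma$, the norm of $1-\mathsf Q_\delta$ is at most $(1-h\sigma/2)^k\leq e^{-h}$. In each of the finitely many other degrees, $h^{-1}\mathsf Q_\delta$ converges as $h\to0$ to the sum of $k$ copies of $S-A$, acting on the $k$ tensor factors. The only eigenvalue of this limit is $k$. We may therefore fix $h$ so small that the spectrum of $\mathsf Q_\delta$ lies in $\{\re z>h/2\}$. On the other hand, $h\sigma$ is an eigenvalue of $\mathsf Q_0$ in degree one.

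Take a refining sequence of finite partitions $X_n$ of $\R^m$ into cells of equal Gaussian measure, which generates the Borel sets. Let $E_n$ be the associated conditional expectation and $x_j\in X_n$ the cell containing $\xi_j$. Then $P$ is the restriction of $E_n\mathsf PE_n$ to the range of $E_n$. By compactness, $E_n\mathsf PE_n\to\mathsf P$ in norm. For large $n$, the upper semicontinuity of the spectrum gives $\gap Q_\delta>h/2$, and the Rayleigh quotient gives $\gap Q_0\leq2h\sigma\leq h/(2K)$. \hfill$\Box$

\subsection{Transfer to an alternating group}

\begin{prop}\label{prop:alt}
For all $\delta\in(0,1]$ and $K>0$, there exist a finite nonabelian simple group $\Gamma$ and a generating family $g_1,\dots,g_r$ with $g_i^3=e$, such that $\mathcal L_\delta:=\sum_iW_\delta(g_i)$ satisfies $\gap\mathcal L_\delta>K\gap\mathcal L_0$.
\end{prop}

\noindent{\bf Proof.} Take $(x_0,x_1,x_2)$ as in Lemma \ref{lem:chain}, and set $\kappa_0:=\min\{1,\gap Q_\delta\}$. For a large integer $m$, let $\Omega:=X\times\{1,\dots,m\}$, $N:=|\Omega|$ and $\Gamma:=\mathrm{Alt}(\Omega)$. Let $u_j:=(x_j,y_j)$, where $y_0,y_1,y_2$ are uniform, independent of each other and of the $x_j$. Let $g$ be the cycle $u_0\to u_1\to u_2\to u_0$ if these points are distinct, and $g=e$ otherwise. Set $\mathcal M_\delta:=\frac N6\E[W_\delta(g)]$. We will prove that
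\begin{equation}\label{eq:alt}
\liminf_{m\to+\infty}\gap\mathcal M_\delta\geq\kappa_0,\qquad\limsup_{m\to+\infty}\gap\mathcal M_0\leq\gap Q_0.
\end{equation}
The proposition follows from (\ref{eq:alt}). One fixes a large $m$, approximates the law of $g$ by a rational law with the same support, and lists each element with a multiplicity proportional to its weight. All the $3$-cycles occur in this list, so it generates $\Gamma$.

Every irreducible representation of $\Gamma$ occurs in a Specht module $S^\lambda$ whose first row $\lambda_1$ is at least as long as its first column $\lambda_1'$. We distinguish two cases, according to an integer $k$ which will not depend on $m$.

\smallskip

{\em Case $\lambda_1\leq N-k$.} Each $3$-cycle has probability at least a constant times $N^{-3}$. Hence $\mathcal M_0\geq cN(1-\mathcal C)$, where $\mathcal C$ is the average of all the $3$-cycles and $c>0$ does not depend on $m$. By the Frobenius formula (see \cite{Ingram}), $\mathcal C$ acts on $S^\lambda$ as the scalar
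$$\frac3{N(N-1)(N-2)}\Big(\sum_{(i,j)\in\lambda}(j-i)^2-\binom N2\Big).$$
For each diagonal box $(i,i)$, let $a_i:=\lambda_i-i+\frac12$ and $b_i:=\lambda_i'-i+\frac12$. These numbers are at most $N-k$, and their sum is $N$. Since $3\sum_{j=0}^nj^2\leq(n+\frac12)^3$, we get
$$3\sum_{(i,j)\in\lambda}(j-i)^2\leq\sum_i(a_i^3+b_i^3)\leq N(N-k)^2.$$
Thus $\mathcal M_0\geq c(2k-3)-o(1)$ on $S^\lambda$, uniformly in $\lambda$. We fix $k$ such that $c(2k-3)>1$. For large $m$, the eigenvalues of $\mathcal M_\delta$ on these modules have real part at least $1$.

\smallskip

{\em Case $\lambda_1>N-k$.} By Young's rule, $S^\lambda$ occurs in the space of measures on injective $k$-tuples of $\Omega$. There $e^{-t\mathcal M_\delta}$ is the semigroup of the Markov chain which applies a fresh copy of $g^{\pm1}$ at rate $N(1\pm\delta)/6$.

We compare it with the {\em free chain} on $\Omega$. The latter jumps at rate one from $(x,y)$ to $(x',y')$, where $x'$ has law $(1-Q_\delta)(x,\cdot)$ and $y'$ is uniform and independent. Each $u_j$ is uniform on $\Omega$, so that the rate of the free chain from $w$ to $w'$ is
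$$\frac N6\sum_{j\in\Z/3}\Big((1+\delta)\,\P(u_j=w,\,u_{j+1}=w')+(1-\delta)\,\P(u_j=w,\,u_{j-1}=w')\Big).$$
Fix an injective $k$-tuple. The probability that $(u_0,u_1,u_2)$ contains one of its points, together with either a second one or a repetition, is $O(m^{-2})$. Hence the jump rates out of this tuple differ by $O(1/m)$ in total from those of $k$ independent free chains. The two processes can be coupled up to time $t$, outside an event of probability $O(t/m)$.

Let $0<\kappa<\kappa_0$. The first coordinate of the free chain has generator $-Q_\delta$, and the second one is uniform after the first jump. Its total variation distance to equilibrium is thus $O(e^{-\kappa t})$, uniformly in $m$. Consequently the $\ell^1$ operator norm of $e^{-t\mathcal M_\delta}$, on measures of total mass zero, is at most $C(e^{-\kappa t}+t/m)$. Any eigenvalue $z$ coming from a nontrivial irreducible constituent therefore satisfies $e^{-t\re z}\leq C(e^{-\kappa t}+t/m)$. Letting $m\to+\infty$, then $t\to+\infty$ and $\kappa\to\kappa_0$, we obtain the first part of (\ref{eq:alt}).

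\smallskip

Lastly, take a mean zero eigenfunction of $Q_0$ with eigenvalue $\gap Q_0$, and view it as a function on $\Omega$. By the comparison of rates for a single point, its Rayleigh quotient for $\mathcal M_0$ is $\gap Q_0+O(1/m)$. As $\Gamma$ is transitive on $\Omega$, it belongs to a sum of nontrivial irreducible representations. This gives the second part of (\ref{eq:alt}). \hfill$\Box$

\subsection{A family of expanders}

Let $E_1,\dots,E_6$ be the elementary matrices which generate $SL_3(\Z)$. For $\ell\geq1$ and $p$ prime, let
$$\Pi_\ell:=SL_3(\Z)^{\Z/6\ell}\rtimes\Z/6\ell,\qquad B_{\ell,p}:=SL_3(\mathbb F_p)^{\Z/6\ell}\rtimes\Z/6\ell.$$
We mark both groups by the shift $s_0$ and by $s_1,\dots,s_6$, where $s_i$ is $E_i$ placed in the coordinate $i\ell$. Placing generators far apart in a wreath product is a device used in \cite{KP,BZ}. Set $\Delta:=\sum_{i=0}^6W_0(s_i)$.

Property (T) holds for $SL_3(\Z)$, and it passes to finite products and finite extensions \cite{BHV}. Hence there is $\gamma_\ell>0$ such that, in every unitary representation of $\Pi_\ell$,
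\begin{equation}\label{eq:T}
\Delta\geq\gamma_\ell\quad\hbox{on the orthogonal complement of the invariant vectors.}
\end{equation}
Let $\omega_\ell:=\langle\Delta^{-1}\1_e,\1_e\rangle$, computed in $\ell^2(\Pi_\ell)$. The elements $s_1,s_2,s_3$ form a basis of a copy of $\Z^3$, and $\Delta\geq\sum_{i=1}^3W_0(s_i)$. So $\omega_\ell$ is at most the Green function of $\Z^3$ at the origin. In particular, the sequence $(\omega_\ell)_\ell$ is bounded.

The group $B=B_{\ell,p}$ acts transitively on $Z:=\P^2(\mathbb F_p)^{\Z/6\ell}$. Let $d:=|Z|$. Since $SL_3(\mathbb F_p)$ is $2$-transitive on the projective plane,
\begin{equation}\label{eq:orbit}
\hbox{for $x\neq y$ in $Z$, the orbit of $y$ under the stabilizer of $x$ has at least $p$ points.}
\end{equation}
We equip $Z$ with the counting measure. Let $\mathsf G$ be the operator on $\ell^2(Z)$ which vanishes on constants and inverts $\Delta$ on functions of mean zero. One has $\|\mathsf G\|\leq1/\gamma_\ell$.

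\begin{lem}\label{lem:points}
Fix $\ell$ and $r$. One can choose $z_1,\dots,z_r\in Z$, depending on $p$, such that as $p\to+\infty$ their mutual distances in the Schreier graph tend to infinity, $\mathsf G(z_i,z_i)\to\omega_\ell$, and $\mathsf G(z_i,z_j)\to0$ for $i\neq j$.
\end{lem}

\noindent{\bf Proof.} It is enough to prove these convergences in probability for independent uniform points. The distances tend to infinity because the degree is bounded. For $i\neq j$, one has $\E[\mathsf G(z_i,z_j)^2]\leq\|\mathsf G\|^2/d\to0$.

Each $w\neq e$ in $\Pi_\ell$ fixes a proportion $O(1/p)$ of $Z$. Indeed, if its shift is nontrivial, then one coordinate of a fixed point is determined by another. Otherwise one of its entries is a nonscalar matrix modulo $p$ for large $p$, and such a matrix fixes at most $p+2$ points of the plane. Hence, for each $t$, $e^{-t\Delta}(z_i,z_i)$ converges in mean to the corresponding return probability on $\Pi_\ell$. Now
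$$\mathsf G(z,z)=\int_0^\infty\big(e^{-t\Delta}(z,z)-1/d\big)dt,$$
and the integrand lies in $[0,e^{-\gamma_\ell t}]$. We conclude by dominated convergence. \hfill$\Box$

\subsection{Reduction to eight generators}

Let $\Gamma$ and $g_1,\dots,g_r$ be as in Proposition \ref{prop:alt}, and $z_1,\dots,z_r$ as in Lemma \ref{lem:points}. Define
$$F:=\Gamma^Z\rtimes B,$$
and let $a\in\Gamma^Z$ be equal to $g_i$ at $z_i$ and to $e$ elsewhere. Then (\ref{def:L}) reads $L_\beta=W_\beta(a)+\Delta$.

If $g^3=e$, then $W_\beta(g)$ acts on the three eigenspaces of $g$ as $0$ and $3\mp i\sqrt3\beta$. It follows that, for $\omega\geq0$,
\begin{equation}\label{eq:effective}
W_\beta(g)\big(1+\omega W_\beta(g)\big)^{-1}=\rho\,W_\delta(g),
\end{equation}
where
$$\delta=\delta(\beta,\omega):=\frac\beta{1+\omega(3+\beta^2)},\qquad\rho=\rho(\beta,\omega):=\frac{1+\omega(3+\beta^2)}{(1+3\omega)^2+3\omega^2\beta^2}.$$

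\begin{prop}\label{prop:eight}
Fix $\ell$, $\Gamma$ and the $g_i$. For large $p$, the elements $a,s_0,\dots,s_6$ generate $F$, and $d\gap L_0\leq\gap\mathcal L_0$. Moreover, if $\beta_p\in(0,1]$ converges to $\beta\in(0,1]$ along a sequence of primes $p\to+\infty$, then
$$\liminf_{p}\ d\gap L_{\beta_p}\geq\rho(\beta,\omega_\ell)\gap\mathcal L_{\delta(\beta,\omega_\ell)}.$$
\end{prop}

\noindent{\bf Proof.} The constants in this proof do not depend on $p$. We use the uniform probability on $B$, denoted by $\P$ and $\E$, and we view functions on $F$ as maps from $B$ to $\ell^2(\Gamma)^{\otimes Z}$. Let $g^{(x)}$ denote the action of $g\in\Gamma$ on the factor $x\in Z$. Then
$$(s_if)(b)=f(bs_i),\qquad(af)(b)=\Big(\prod_ig_i^{(bz_i)}\Big)f(b).$$
For $U\subset Z$, let $\mathcal V_U$ be the tensor product of the mean zero functions at the sites of $U$ and of the constants at the other sites. The spaces $\mathcal H_U:=L^2(B;\mathcal V_U)$ are $F$-invariant, and their orthogonal sum is the whole space.

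If $U=\{x\}$ and $f$ is a constant map $v$, then $\langle L_0f,f\rangle=d^{-1}\langle\mathcal L_0v,v\rangle$. This proves the bound on $\gap L_0$.

\smallskip

{\em Step 1. Generation and a rough lower bound.} Fix $i,j$, and take $b$ uniformly among the elements such that $bz_j=z_i$. By (\ref{eq:orbit}), each $bz_{j'}$ with $j'\neq j$ belongs to $\{z_1,\dots,z_r\}$ with probability at most $r/p$. Thus, if $p>r^2$, there is such a $b$ for which the supports of $a$ and $bab^{-1}$ are disjoint outside $z_i$. Their commutator is then $[g_i,g_j]$ placed at $z_i$, and it is nontrivial for some $i,j$.

Conjugation by $B$ moves this element to $z_1$. Conjugation by a suitable $B$-conjugate of $a$ then conjugates its value by any prescribed generator of $\Gamma$. Write $\hat g$ for $g\in\Gamma$ placed at $z_1$. As $\Gamma$ is simple, each $\hat g$ is a product of at most $C$ conjugates of $a^{\pm1}$ by elements of $B$. In particular, the eight elements generate $F$.

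Let $f\in\mathcal H_U$, $v:=\E f$ and $\mathcal E:=\langle L_0f,f\rangle$. By (\ref{eq:T}) one has $\|f-v\|^2\leq\mathcal E/\gamma_\ell$, and thus $\|av-v\|^2\leq C\mathcal E$. Since $v$ is $B$-invariant, it follows that $\|\hat gv-v\|^2\leq C\mathcal E$ for all $g\in\Gamma$. The average of the left-hand side over $g$ is $2|U|\,\|v\|^2/d$. Hence there is $c>0$, independent of $p$ and $U$, such that
\begin{equation}\label{eq:rough}
L_0\geq c|U|/d\quad\hbox{on }\mathcal H_U.
\end{equation}

\smallskip

{\em Step 2. Estimates on slow eigenfunctions.} Consider, along a subsequence, unit eigenfunctions $f\in\mathcal H_U$ of mean zero on $F$, with $L_{\beta_p}f=\lambda f$ and $\re\lambda=O(1/d)$. It is enough to bound the limit points of $d\re\lambda$ from below. We have $\langle L_0f,f\rangle=\re\lambda$. So $U\neq\emptyset$ by (\ref{eq:T}), and $|U|$ is bounded by (\ref{eq:rough}). We may assume that $|U|$ is constant, and identify $\mathcal V_U$ with a fixed finite-dimensional space. With $v:=\E f$, one has $\|f-v\|^2=O(1/d)$ and $|v|\to1$.

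On $\mathcal H_U$, the operator $W_{\beta_p}(a)$ is the multiplication by a bounded matrix $V(b)$. This matrix vanishes outside the event
$$\mathcal A:=\bigcup_{x\in U}\mathcal A_x,\qquad\mathcal A_x:=\big\{b^{-1}x\in\{z_1,\dots,z_r\}\big\}.$$
As $\P(\mathcal A)=O(1/d)$ and $\|f-v\|^2=O(1/d)$, we get
\begin{equation}\label{eq:sensor}
\E\big[\1_{\mathcal A}|f|^2\big]=O(1/d).
\end{equation}
Averaging the eigenvalue equation over $b$ gives
\begin{equation}\label{eq:average}
\lambda v=\E[Vf].
\end{equation}
The Cauchy--Schwarz inequality then shows that $\lambda=O(1/d)$. Note also that, by (\ref{eq:orbit}),
\begin{equation}\label{eq:collision}
\P(\mathcal A_y\,|\,b^{-1}x=z)\leq r/p\quad\hbox{for all }x\neq y\hbox{ and all }z.
\end{equation}

\smallskip

{\em Step 3. Passage to the limit.} For $x\in U$ and $z\in Z$, let $\varphi_x(z):=\E[f\,|\,b^{-1}x=z]$ and $W_i^x:=W_{\beta_p}(g_i^{(x)})$. The function $\varphi_x$ has average $v$, and
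$$\sum_z|\varphi_x(z)-v|^2\leq d\|f-v\|^2=O(1).$$
Write $V=\sum_i\1_{\{b^{-1}x=z_i\}}W_i^x+R_x$. The remainder $R_x$ is bounded, and it vanishes unless $\mathcal A_y$ occurs for some $y\in U\setminus\{x\}$. The Cauchy--Schwarz inequality, (\ref{eq:collision}) and (\ref{eq:sensor}) give
$$\sum_z\big|\E[R_xf\,|\,b^{-1}x=z]\big|^2\leq\frac Cp\,d\,\E\big[\1_{\mathcal A}|f|^2\big]=O(1/p).$$
The conditional expectation intertwines the actions of $\Delta$ on $B$ and on $Z$. Applying it to the eigenvalue equation, we obtain
$$\Delta(\varphi_x-v)+\sum_i\1_{z_i}W_i^x\varphi_x(z_i)=\lambda v+o(1)\quad\hbox{in }\ell^2(Z;\mathcal V_U).$$
We apply $\mathsf G$, which is uniformly bounded and kills the constant $\lambda v$, and we evaluate at $z_i$. By Lemma \ref{lem:points},
\begin{equation}\label{eq:local}
(1+\omega_\ell W_i^x)\varphi_x(z_i)=v+o(1).
\end{equation}

Next, $V-\sum_{x\in U}\sum_i\1_{\{b^{-1}x=z_i\}}W_i^x$ is bounded, and it vanishes unless two of the events $\mathcal A_x$ occur. This has probability $O(1/(dp))$ by (\ref{eq:collision}). Using (\ref{eq:sensor}) and (\ref{eq:average}), and then (\ref{eq:local}) and (\ref{eq:effective}), we get
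$$d\lambda\,v=\sum_{x\in U}\sum_iW_i^x\varphi_x(z_i)+O(p^{-1/2})=\rho\sum_{x\in U}\mathcal L_\delta^{(x)}v+o(1),$$
where $\rho$ and $\delta$ are evaluated at $(\beta,\omega_\ell)$. Every limit point of $d\lambda/\rho$ is therefore a sum of $|U|\geq1$ eigenvalues of $\mathcal L_\delta$ on functions of mean zero. Its real part is at least $\gap\mathcal L_\delta$. \hfill$\Box$

\begin{lem}\label{lem:solvable}
For every $R$, there exists $\ell_0$ such that the following holds for all $\ell\geq\ell_0$ and all $p$. The group $B_{\ell,p}$ is $(2,R)$-solvable. If the mutual distances of the $z_i$ are at least $\ell$, then the group generated by $a,s_0,\dots,s_6$ is $(3,R)$-solvable.
\end{lem}

\noindent{\bf Proof.} For each of these two families, let $\mathcal N$ be the set of words which are trivial in all members of the family once $\ell$ is large enough. This is a normal subgroup of $\mathbf F$. There are finitely many words of length at most $R$, so it is enough to show that $\mathbf F/\mathcal N$ is solvable of length at most $2$ and $3$ respectively.

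Take $(i,j)\neq(i',j')$ with $i,i'\geq1$. For large $\ell$, the elements $s_0^js_is_0^{-j}$ and $s_0^{j'}s_{i'}s_0^{-j'}$ occupy different coordinates, so they commute. Hence $s_0,\dots,s_6$ generate a metabelian group modulo $\mathcal N$.

If $w$ is a word in the $s_i$ of length less than $\ell$, then $wz_i\neq z_j$ for $i\neq j$. The value of $waw^{-1}$ at $z_j$ is then $g_j$ or $e$, so $waw^{-1}$ commutes with $a$. Hence the normal closure of $a$ is abelian modulo $\mathcal N$. \hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{thm:finite}.} Let $\omega_*$ be a limit point of the bounded sequence $(\omega_\ell)_\ell$. By Proposition \ref{prop:alt}, we can choose $\Gamma$ and the $g_i$ such that
$$\rho(\beta,\omega)\gap\mathcal L_{\delta(\beta,\omega)}>K\gap\mathcal L_0$$
at $(\beta,\omega)=(\beta_0,\omega_*)$. By continuity, this still holds for $\beta$ in a compact neighbourhood $I$ of $\beta_0$ and for $\omega$ close to $\omega_*$. Given $R$, fix $\ell\geq\ell_0$ such that it holds on $I\times\{\omega_\ell\}$.

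For large $p$, the group $F$ is $(3,R)$-solvable by Lemma \ref{lem:solvable}, and $K\gap L_0\leq K\gap\mathcal L_0/d<\gamma$. Assume that, for infinitely many $p$, there is $\beta_p\in I$ with $\gap L_{\beta_p}\leq K\gap L_0$. Then a convergent subsequence of $(\beta_p)_p$ contradicts Proposition \ref{prop:eight}. \hfill$\Box$


\section{Proof of the dependence with respect to the bias}\label{sec:main}

\subsection{Continuous time and diagonal products}

For an admissible $\mu$, we write $\mu^{[t]}:=e^{-t}\sum_kt^k\mu^k/k!$.

\begin{lem}\label{lem:poisson}
There exist $C,\theta\geq1$ such that, for all $n\geq1$ and $t\geq\theta n$,
$$M_\mu(n)\leq C\sqrt n\,\|\mu^{[n]}\|_\infty\quad\hbox{and}\quad\|\mu^{[t]}\|_\infty\leq2M_\mu(n).$$
\end{lem}

\noindent{\bf Proof.} For the first bound, keep only the term $k=n$. For the second one, a Poisson variable of mean $t$ is less than $n$ with probability at most $e^{n-t/2}$. Hence $\|\mu^{[t]}\|_\infty\leq M_\mu(n)+e^{n-t/2}$. If $\theta$ is large, the last term is at most $\mu(e)^n\leq M_\mu(n)$. \hfill$\Box$

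\bigskip

We now use the alphabet $\mathcal S=\{a,s_0,\dots,s_6,s_0',\dots,s_6'\}$. On a group $H$ marked by $\mathcal S$, define $\mu_\beta$ as in Theorem \ref{thm:main}, and let $h^{H,\beta}_t:=\mu_\beta^{[60t]}$. This is the law at time $t$ of the walk with generator $-L_\beta-\sum_iW_0(s_i')$. The maximum of $h_t^{H,0}$ is attained at $e$.

The {\em diagonal product} $\bigotimes_jH_j$ of marked groups is the image of $\mathbf F$ in $\prod_jH_j$. Such products are used in \cite{KP,BZ} to prescribe the behaviour of a group along a sequence of scales.

If $F$ is marked by $a,s_0,\dots,s_6$ and $B$ by $s'_0,\dots,s'_6$, we mark $F\wr B=F^B\rtimes B$ by placing the generators of $F$ at the identity of $B$.

\begin{lem}\label{lem:wreath}
For every $R$, there exists $R'$ such that $F\wr B$ is $(5,R)$-solvable whenever $F$ is $(3,R')$-solvable and $B$ is $(2,R')$-solvable.
\end{lem}

\noindent{\bf Proof.} It is enough to treat one word of $\mathbf F^{(5)}$. Write it as $w(u_1,\dots,u_k)$, where $u_i\in\mathbf F^{(2)}$ and $w$ belongs to the third derived subgroup of the free group of rank $k$. If $R'$ is large, each $u_i$ has trivial image in $B$. It then represents an element of $F^B$ whose coordinates are words of length at most $|u_i|$. Each coordinate of $w(u_1,\dots,u_k)$ is thus a word of bounded length in the third derived subgroup, and it is trivial in $F$ if $R'$ is large. \hfill$\Box$

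\subsection{From the spectral gap to the transition probabilities}

The next step amplifies the difference between the two gaps until it dominates the contribution of any given amenable group. The use of local times follows the usual analysis of lamplighter chains \cite{PR}.

\begin{prop}\label{prop:amplify}
Let $\beta_0\in(0,1]$ and $K\geq1$. There exists a neighbourhood $I$ of $\beta_0$ in $(0,1]$ with the following property. For every $R$ and every amenable group $A$ marked by $\mathcal S$, there are a finite $(5,R)$-solvable marked group $H$, in which $a$ has order three, and an integer $t\geq R$ such that
$$\|h^{H,\beta}_t\|_\infty\leq t^{-1}\,h^{H\otimes A,0}_{Kt}(e)\quad\hbox{for all }\beta\in I.$$
\end{prop}

\noindent{\bf Proof.} Let $I$ be given by Theorem \ref{thm:finite} for the constant $7K$. Take $R'$ from Lemma \ref{lem:wreath}, and $\ell$ such that all the $B_{\ell,q}$ are $(2,R')$-solvable. Theorem \ref{thm:finite} provides a $(3,R')$-solvable group $F$ such that, with $\sigma:=\gap L_0>0$,
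$$\kappa:=7K\sigma<\min\{\gamma_\ell,\gap L_\beta\}\quad\hbox{for all }\beta\in I.$$
Let $B:=B_{\ell,q}$, $n:=|B|$, $H:=F\wr B$ and $t:=Tn$. We will first fix a large integer $T$, and then let the prime $q$ tend to infinity.

Write $(\eta,b)$ for the position of the walk on $H$, and $\tau_x$ for the time spent at $x\in B$ by its second component. Given the trajectory of this component, the $\eta_x$ are independent. Each $\eta_x$ is distributed as the walk on $F$ with generator $-L_\beta$ at time $\tau_x$.

\smallskip

{\em Upper bound at time $t$.} As $I$ is compact and $\gap L_\beta>\kappa$, there is $C_1$ such that the transition probabilities on $F$ at any time $\tau$ are at most $|F|^{-1}(1+C_1e^{-\kappa\tau})$, for all $\beta\in I$. Expanding the product over $x\in B$, we get
$$\|h_t^{H,\beta}\|_\infty\leq|F|^{-n}\sum_{U\subset B}C_1^{|U|}\,\E\Big[\exp\Big(-\kappa\sum_{x\in U}\tau_x\Big)\Big].$$
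If $f$ is a function on $B$ with average $v$, then $\frac{|U|}n\|v\|^2=\|\1_Uv\|^2\leq2\|\1_Uf\|^2+2\|f-v\|^2$. Since $\kappa\leq\gamma_\ell$, it follows that
$$\frac{|U|}n\|f\|^2\leq2\|\1_Uf\|^2+3\|f-v\|^2\leq\frac3\kappa\langle(\Delta+\kappa\1_U)f,f\rangle.$$
By the Feynman--Kac formula, the expectation above is at most $\sqrt n\,e^{-\kappa T|U|/3}$. Hence
\begin{equation}\label{eq:upper}
\|h_t^{H,\beta}\|_\infty\leq\sqrt n\,|F|^{-n}\exp\big(C_1ne^{-7K\sigma T/3}\big).
\end{equation}

\smallskip

{\em Lower bound at time $Kt$, for $\beta=0$.} Let $\phi$ be a real eigenfunction of $L_0$ on $F$ with eigenvalue $\sigma$. After a left translation and a normalization, we may assume that $\phi(e)=\|\phi\|_\infty=1$. Set $\e:=e^{-K\sigma T}$ and
$$D:=\Big\{(\eta,b)\in H,\ \sum_x\phi(\eta_x)\geq\e n/2\Big\}.$$
We use Hoeffding's inequality: a sum of $n$ independent variables with values in $[-1,1]$ deviates from its mean by at least $s$, in a given direction, with probability at most $e^{-s^2/(2n)}$.

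As $\phi$ has mean zero, this gives $|D|\leq n|F|^ne^{-\e^2n/8}$. For the walk, the conditional mean of $\sum_x\phi(\eta_x)$ is $\sum_xe^{-\sigma\tau_x}$, which is at least $\e n$ by convexity. So the walk is outside $D$ with probability at most $e^{-\e^2n/8}$. On the other hand, $h^{A,0}_{Kt}(e)=e^{-o(n)}$ by Kesten's theorem. The walk on $H\otimes A$ thus belongs to $D\times\{e\}$ with probability at least $e^{-o(n)}-e^{-\e^2n/8}$. Dividing by $|D|$, we obtain
\begin{equation}\label{eq:lower}
h_{Kt}^{H\otimes A,0}(e)\geq|F|^{-n}\exp\Big(\frac n8e^{-2K\sigma T}-o(n)\Big).
\end{equation}

Fix $T$ such that $C_1e^{-7K\sigma T/3}\leq\frac1{16}e^{-2K\sigma T}$. The quotient of (\ref{eq:upper}) by (\ref{eq:lower}) is then exponentially small in $n$. It is less than $1/t$ for large $q$. \hfill$\Box$

\subsection{Construction of the group}

\noindent{\bf Proof of Theorem \ref{thm:main}.} Since $\mu_{-\beta}=\check\mu_\beta$, we may assume that $\beta>0$. For each integer $k\geq1$, cover $[1/k,1]$ by finitely many of the neighbourhoods given by Proposition \ref{prop:amplify} with $K=k$. Listing them all, we obtain a sequence $(I_j,K_j)_j$ such that $K_j\to+\infty$ and every $\beta\in(0,1]$ belongs to infinitely many $I_j$.

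Let $A_1:=\mathbf F/\mathbf F^{(5)}$ and $R_1:=1$. Assume that an amenable group $A_j$ and a number $R_j$ have been constructed. Proposition \ref{prop:amplify} gives a finite $(5,R_j)$-solvable group $H_j$ and an integer $t_j\geq R_j$ such that, with $A_{j+1}:=H_j\otimes A_j$,
\begin{equation}\label{eq:stage}
\|h_{t_j}^{H_j,\beta}\|_\infty\leq t_j^{-1}h_{K_jt_j}^{A_{j+1},0}(e)\quad\hbox{for all }\beta\in I_j.
\end{equation}
The group $A_{j+1}$ is amenable. Choose $R_{j+1}\geq R_j+1$ such that the probability of making more than $R_{j+1}$ jumps before time $K_jt_j$ is at most $\frac12h_{K_jt_j}^{A_{j+1},0}(e)$.

Let $G:=\bigotimes_{j\geq1}H_j$. This group is residually finite, and $a$ has order three in it. The image of $\mathbf F^{(5)}$ lies in $\bigoplus_jH_j$. It is thus a locally finite normal subgroup with solvable quotient, and $G$ is amenable.

Consider a word of length at most $R_{j+1}$ which is trivial in $A_{j+1}$. It is trivial in $H_1,\dots,H_j$. It also belongs to $\mathbf F^{(5)}$, so it is trivial in every $H_i$ with $i>j$. It is therefore trivial in $G$, whence
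$$h^{G,0}_{K_jt_j}(e)\geq\tfrac12h_{K_jt_j}^{A_{j+1},0}(e).$$
Moreover $\|h_t^{G,\beta}\|_\infty\leq\|h_t^{H_j,\beta}\|_\infty$, because $H_j$ is a quotient of $G$.

Fix $\beta$ and $K$, and set $n_j:=60t_j$. For large $j$ such that $\beta\in I_j$, Lemma \ref{lem:poisson} and (\ref{eq:stage}) give
$$M_{\mu_\beta}(n_j)\leq C\sqrt{n_j}\,\|h_{t_j}^{G,\beta}\|_\infty\leq\frac{C'}{\sqrt{t_j}}\,h^{G,0}_{K_jt_j}(e)\leq\frac{2C'}{\sqrt{t_j}}\,M_{\mu_0}(Kn_j).$$
As $t_j\to+\infty$ and $K$ is arbitrary, Theorem \ref{thm:PSC} gives the conclusion. \hfill$\Box$


\section{Proof of the comparison with symmetric walks}\label{sec:log}

In this section $\mu$ is centered and admissible, with support $\Sigma$. We set $P:=\sum_s\mu(s)s$ and $L:=1-P$. For a real $f\in\ell^2(G)$, let
$$\mathcal E(f):=\langle Lf,f\rangle=\frac12\sum_{x,s}\mu(s)\big(f(xs)-f(x)\big)^2.$$

\subsection{Decomposition into cycles}

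A {\em cycle} is a sequence $w=(s_1,\dots,s_k)$ in $\Sigma$ such that $s_1\cdots s_k=e$. We set $N_w:=\sum_i\1_{s_i}$. For uniform measures on a generating sequence, Mathieu \cite{Mathieu} proved the next lemma for nilpotent groups, solvable Baumslag--Solitar groups and $\Z\wr\Z$. He also showed that it fails for the free group of rank two.

\begin{lem}\label{lem:cycles}
If $G$ is amenable, then $\mu=\sum_wc_wN_w$ for finitely many cycles $w$ and some $c_w>0$.
\end{lem}

\noindent{\bf Proof.} Assume that $\mu$ does not belong to the convex cone $\mathcal K\subset\R^\Sigma$ generated by the $N_w$. Disjoint convex sets in finite dimension can be properly separated. So there is a linear form $\vartheta\in\R^\Sigma$ which is nonnegative on $\mathcal K$, nonpositive at $\mu$, and not identically zero on $\mathcal K\cup\{\mu\}$. Let
$$\varphi(x):=\inf\Big\{\sum_i\vartheta(s_i),\ s_i\in\Sigma,\ s_1\cdots s_k=x\Big\}.$$
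This is finite, since a fixed word representing $x^{-1}$ closes all these words into cycles. The function $\varphi$ is subadditive, so that $-\varphi(y^{-1})\leq\varphi(xy)-\varphi(x)\leq\varphi(y)$.

Let $\chi(y)$ be the value of a right-invariant mean on the bounded function $x\mapsto\varphi(xy)-\varphi(x)$. Then $\chi:G\to\R$ is a homomorphism, and $\chi\leq\vartheta$ on $\Sigma$. By (\ref{eq:centered}), $\sum_s\mu(s)(\vartheta-\chi)(s)\leq0$, so $\vartheta=\chi$ on $\Sigma$. Thus $\vartheta$ vanishes on $\mathcal K$ and at $\mu$, a contradiction. \hfill$\Box$

\subsection{A variational lower bound for the non-symmetric semigroup}

\begin{prop}\label{prop:jensen}
If $G$ is amenable, there exists $C_0>0$ such that, for all $t\geq0$ and all $f\geq0$ with $\|f\|_2=1$,
$$\langle e^{-tL}f,f\rangle\geq\exp\big(-C_0t\,\mathcal E(f)\big).$$
\end{prop}

For a self-adjoint $L$, this follows from the spectral theorem. In general we bound the Donsker--Varadhan functional \cite{DV} by a symmetric form. The idea of controlling a non-symmetric operator by symmetric Rayleigh quotients, through an optimization over positive weights, is that of the principal eigenvalue formulas of Holland \cite{Holland} and Nadin \cite{Nadin}.

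\bigskip

\noindent{\bf Proof.} We first check that, for nonnegative numbers $(f_i)_{i\in\Z/k}$ with geometric mean $\bar f$,
\begin{equation}\label{eq:amgm}
\sum_if_i^2-k\bar f^2\leq5k^2\sum_i(f_i-f_{i-1})^2.
\end{equation}
Let $D:=\max f_i-\min f_i$, so that $D^2\leq k\sum_i(f_i-f_{i-1})^2$. If $D\geq\frac12\max f_i$, the left-hand side of (\ref{eq:amgm}) is at most $4kD^2$. Otherwise $y_i:=f_i/\bar f$ lies in $[1/2,2]$, and Taylor's formula bounds the left-hand side by
$$\bar f^2\sum_i(y_i^2-1-2\log y_i)\leq5\bar f^2\sum_i(y_i-1)^2\leq5kD^2.$$

Let $u$ be a function on $G$ which lies between two positive constants. For a cycle $w=(s_1,\dots,s_k)$ and $x\in G$, write $x_i:=xs_1\cdots s_i$. Lemma \ref{lem:cycles} gives
$$\sum_xf(x)^2\frac{Lu(x)}{u(x)}=\sum_wc_w\sum_x\sum_{i=1}^kf(x_{i-1})^2\Big(1-\frac{u(x_i)}{u(x_{i-1})}\Big).$$
The product of the ratios $u(x_i)/u(x_{i-1})$ along a cycle is $1$. By the inequality of arithmetic and geometric means, the innermost sum is at most the left-hand side of (\ref{eq:amgm}), with $f_i=f(x_i)$. If $k_*$ is the largest length of the cycles and $C_0:=10k_*^2$, we obtain
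\begin{equation}\label{eq:DV}
\sum_xf(x)^2\frac{Lu(x)}{u(x)}\leq C_0\,\mathcal E(f).
\end{equation}

Take $u_t:=e^{-tL}f+\e$ with $\e>0$. Then (\ref{eq:DV}) reads $\frac d{dt}\sum f^2\log u_t\geq-C_0\mathcal E(f)$. Integrating and using Jensen's inequality, we get
$$e^{-C_0t\mathcal E(f)}\leq\sum_xf(x)^2\frac{u_t(x)}{u_0(x)}\leq\langle e^{-tL}f,f\rangle+\sum_xf(x)^2\frac\e{f(x)+\e}.$$
The last sum tends to $0$ with $\e$, by dominated convergence. \hfill$\Box$

\subsection{Proof of the logarithmic change of time}

\noindent{\bf Proof of Theorem \ref{thm:log}.} We begin by recalling the upper bound. H\"older's inequality for the trace $\mathrm{tr}(\cdot)=\langle\cdot\,\1_e,\1_e\rangle$ of the group von Neumann algebra \cite{FK} gives
$$M_\mu(2n)\leq\|\mu^n\|_2^2=\mathrm{tr}\big(|P^n|^2\big)\leq\mathrm{tr}\big(|P|^{2n}\big)=(\check\mu*\mu)^n(e).$$
The measure $\check\mu*\mu$ is symmetric and admissible, so $M_\mu\preceq\Phi_G$.

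If $G$ is not amenable, the lower bound follows from $M_\mu(n)\geq\mu(e)^n$ and Kesten's theorem. Assume now that $G$ is amenable. Let $\nu:=(\mu+\check\mu)/2$, fix $t\geq2$, and set
$$\psi(s):=-\log\|\nu^{[s]}\|_2,\qquad m:=-\log\|\mu^{[t]}\|_2.$$
One has $\psi(0)=0$, and $m\leq t$ since $\mu^{[t]}(e)\geq e^{-t}$. The function $f:=\nu^{[s]}/\|\nu^{[s]}\|_2$ satisfies $\mathcal E(f)=\psi'(s)$. Young's inequality and Proposition \ref{prop:jensen} yield
$$\|\mu^{[t]}\|_2\geq\|\nu^{[s]}*\check\mu^{[t]}\|_2=\|e^{-tL}\nu^{[s]}\|_2\geq\|\nu^{[s]}\|_2\,e^{-C_0t\psi'(s)}.$$
This means that $m\leq\psi(s)+C_0t\psi'(s)$ for all $s\geq0$. Hence $s\mapsto(m-\psi(s))e^{s/(C_0t)}$ is nonincreasing, and $m-\psi(s)\leq te^{-s/(C_0t)}$. For $s:=C_0t\log t$, we obtain
$$\nu^{[2s]}(e)=\|\nu^{[s]}\|_2^2\leq\exp(2)\,\|\mu^{[t]}\|_2^2\leq8\|\mu^{[t]}\|_\infty.$$

Take $t=\theta n$. By Lemma \ref{lem:poisson}, the right-hand side is at most $16M_\mu(n)$. A Poisson variable of mean $2s$ is even and at most $2\lceil4s\rceil$ with probability at least $1/4$. So the left-hand side is at least $\frac14M_\nu(2\lceil4s\rceil)$. As $s=O(n\log n)$, Theorem \ref{thm:PSC} concludes the proof. \hfill$\Box$


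\end{document}
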